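\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Long-time synchronization and its breakdown\\ in the Kuramoto Mean Field Game with intrinsic frequencies}
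\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the undiscounted Kuramoto Mean Field Game (MFG) with coupling $\kappa$, diffusion $\nu$, and intrinsic frequencies of arbitrary law $g$. Under an explicit condition we prove that, for all initial and terminal data, every equilibrium minimizing the potential of the game is exponentially close to a synchronized traveling wave, away from the initial and final times. This covers every $g$ with finite variance, at any noise level, once $\kappa$ is large. For compactly supported $g$ and weak noise we find the exact threshold $\kappa_*=(\pi\Delta/4)^2$, where $\Delta$ is the largest gap between the mean frequencies of two complementary groups of oscillators. Below it, minimizing equilibria stay away from every wave. We also show that drifting oscillators destabilize a wave as soon as a mass of order $\nu^2/\kappa$ of them share nearly the same frequency. In particular, for a Cauchy law that is wide compared with the noise, no wave is stable at strong coupling, in contrast with the classical Kuramoto model.
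\end{abstract}

{\footnotesize \textbf{AMS Subject Classification} 35Q89, 35B40, 35C07, 49N80, 92B25}

{\footnotesize \textbf{Keywords} Mean field games; Kuramoto model; intrinsic frequencies; traveling waves; long-time behavior}

\section{Introduction}

This paper is devoted to the long-time behavior of the Kuramoto mean field game with intrinsic frequencies,
\begin{equation}\label{eq:mfg}\tag{MFG}
\begin{cases}
-u_t-\nu u_{xx}-\omega u_x+\frac12u_x^2=-\kappa\,z(t)\cdot e^{ix},\qquad (t,x)\in(0,T)\times\T,\\
m_t-\nu m_{xx}+\partial_x\bigl((\omega-u_x)m\bigr)=0,\\
z(t)=\iint e^{ix}\,m^\omega(t,x)\,dx\,g(d\omega),\\
m(0,\cdot)=m_0,\qquad u(T,\cdot)=u_T .
\end{cases}
\end{equation}
Here $\T=\R/2\pi\mathbb Z$, $\nu,\kappa>0$, and $a\cdot b=\Re(\bar ab)$. The unknowns $u=u^\omega$ and $m=m^\omega$ are indexed by the intrinsic frequency $\omega\in\R$, whose law is the probability measure $g$. Each oscillator steers its phase,
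\begin{equation}\label{eq:sde}
dX_t=(\omega+\alpha_t)\,dt+\sqrt{2\nu}\,dW_t ,
\end{equation}
pays $\alpha^2/2$, and is rewarded for aligning with the order parameter $z$. The \emph{data} are measurable families of probability measures $m_0^\omega$ and of functions $u_T^\omega$, the latter bounded in $W^{1,\infty}(\T)$. Solutions will be called \emph{equilibria}.

The spread of frequencies is the central ingredient of Kuramoto's original model. Above a critical coupling, the oscillators with frequency near the center lock to a uniformly rotating order parameter, while the others drift past it \cite{Str}. In the noiseless model with Cauchy frequencies, this partially locked state is stable at every supercritical coupling \cite{OA,DF}. Yin, Mehta, Meyn and Shanbhag \cite{YMMS12} introduced the game as a counterpart driven by individual optimization, and computed a synchronized wave numerically for uniformly distributed frequencies.

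\medskip

Most rigorous results concern identical oscillators. For the discounted game, the phase transition was established in \cite{CCS23}, the subcritical dynamics in \cite{Hof}, and the uniqueness of the synchronized state in \cite{Mun}. Local stability of that state among even solutions, at strong coupling, was proved in \cite{CC}; see \cite{CD,GKM} for related local turnpike theorems. Cirant, Ghattassi, Masmoudi and Verzini \cite{CGMV} removed the symmetry assumption. For data close to a slow traveling wave, they construct an equilibrium which is exponentially close to a wave whose speed is shifted by $O(1/T)$.

With intrinsic frequencies, Carmona, Cormier and Soner \cite{CCS25} construct non-uniform stationary equilibria of the discounted game for symmetric $g$, and study the stability of the incoherent state. The stability of synchronized states is raised as an open problem in \cite{CGMV}. The obstacle is that each frequency class sees the wave at its own relative speed, which can be arbitrarily large. We address this problem here, for data of any size.

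\medskip

To state the results we need some notation. A \emph{traveling wave} of speed $\xi$ is an equilibrium of the form
\[
u^\omega=U^\omega(x-\xi t)+\bar\lambda^\omega(T-t),\qquad m^\omega=M^\omega(x-\xi t),\qquad z=Ze^{i\xi t}.
\]
The \emph{momentum} of an equilibrium is its mean control $P=-\iint mu_x\,dx\,dg$. The game has the potential
\[
\cJ(\alpha)=\E\Bigl[\int_0^T\tfrac12\alpha_t^2\,dt+u_T^\omega(X_T)\Bigr]-\frac\kappa2\int_0^T\bigl|\E e^{iX_t}\bigr|^2dt .
\]
Here $(\omega,X_0)$ has law $m_0^\omega(dx)g(d\omega)$, $X$ solves \eqref{eq:sde}, and $\alpha$ is progressively measurable on an arbitrary filtered probability space. Minimizers of $\cJ$ exist for all data and are equilibria (Proposition~\ref{prop:min}). We call them \emph{minimizing equilibria}; see \cite{YMMS14,CCS25} for variational formulations of this model and \cite{CM} for the long-time theory of potential games. Finally, we measure the spread of $g$ by
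\[
\Delta(g)=\sup_{0<g(A)<1}\bigl(\E[\omega\mid\omega\in A]-\E[\omega\mid\omega\notin A]\bigr),
\]
with $\Delta=0$ for a Dirac mass and $\Delta=+\infty$ if the support is unbounded. We write $g_I$ for $g$ conditioned on a Borel set $I$.

\begin{theorem}\label{thm:sync}
For every $\theta\in(0,1)$ there is $c_\theta>0$ with the following property. Assume that $\nu\le c_\theta\sqrt\kappa$ and that, for some Borel set $I$,
\begin{equation}\label{eq:hyp}
\Delta(g_I)\le\theta\,\frac4\pi\sqrt\kappa,\qquad g(\R\setminus I)\le c_\theta\frac{\nu^2}{\kappa}.
\end{equation}
\begin{enumerate}
\item[(a)] For $|P|\le8\nu$ there is a traveling wave $(U_P,M_P)$ with momentum $P$, order parameter $|Z_P|\ge\frac12$, and speed $\xi_P$ satisfying $|\xi_P-\xi_0|\le2|P|$.
\item[(b)] There are $C,\lambda,t_0>0$, depending only on $\theta,\kappa,\nu$, such that the following holds for all data and all $T\ge2t_0$. Every minimizing equilibrium has constant momentum $P$ with $|P|\le\pi/T$, and there is a phase $\vartheta$ such that
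\begin{multline*}
\bigl\|m^\omega(t)-M^\omega_P(\cdot-\xi_Pt-\vartheta)\bigr\|_\infty+\bigl\|u_x^\omega(t)-\partial_xU^\omega_P(\cdot-\xi_Pt-\vartheta)\bigr\|_\infty\\
\le C\bigl(e^{-\lambda t}+e^{-\lambda(T-t)}\bigr)
\end{multline*}
for all $\omega\in\R$ and $t\in[t_0,T-t_0]$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the frequencies outside $I$. Our second result shows that the constant $4/\pi$ and the order $\nu^2/\kappa$ in \eqref{eq:hyp} cannot be improved.

We call a traveling wave \emph{stable} if there are $C,\lambda,\varepsilon_0>0$ with the following property. From every smooth $m_0$ with $\varepsilon:=\sup_\omega\|m_0^\omega-M^\omega\|_\infty\le\varepsilon_0$ there starts at least one equilibrium on $[0,\infty)$ satisfying
\begin{equation}\label{eq:stable}
\bigl|z(t)-Ze^{i(\xi t+\vartheta)}\bigr|\le C\varepsilon e^{-\lambda t}\qquad\text{for some }|\vartheta|\le C\varepsilon .
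\end{equation}
This is the limit $T\to\infty$ of the estimates proved in \cite{CGMV} for $g=\delta_0$. Synchronization can fail in two senses.
\begin{enumerate}
\item[(N1)] There are $c,L_0>0$ such that, for all data and all $T$, every minimizing equilibrium satisfies
\[
\inf_{Z\in\mathbb C,\ \xi\in\R}\ \frac1{t_2-t_1}\int_{t_1}^{t_2}\bigl|z(t)-Ze^{i\xi t}\bigr|\,dt\ge c
\]
on every interval $[t_1,t_2]\subset[0,T]$ of length at least $L_0$.
\item[(N2)] No traveling wave, of any speed, is stable.
\end{enumerate}

\begin{theorem}\label{thm:break}
\begin{enumerate}
\item[(a)] There is an absolute constant $K\ge1$ such that (N1) and (N2) hold whenever there are two Borel sets of diameter at most $\nu$, at distance at least $4\sqrt\kappa$ from each other, each of $g$-measure at least $K\nu^2/\kappa$.
\item[(b)] If $\Delta(g)>\frac4\pi\sqrt\kappa$, then (N1) holds for all small $\nu$. If the support of $g$ has diameter larger than $\frac8\pi\sqrt\kappa$, then (N1) and (N2) hold for all small $\nu$.
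\end{enumerate}
\end{theorem}

\begin{corollary}
\begin{enumerate}
\item[(i)] Let $g$ have compact support and let $\kappa_*=(\pi\Delta(g)/4)^2$. For all small $\nu$, the conclusions of Theorem~\ref{thm:sync} hold if $\kappa>\kappa_*$, and (N1) holds if $\kappa<\kappa_*$. For the uniform law on an interval of length $2\gamma$ we have $\kappa_*=\pi^2\gamma^2/16$, and below $\kappa_*$ (N2) holds as well.
\item[(ii)] If $g$ has finite variance, then for every $\nu>0$ the conclusions of Theorem~\ref{thm:sync} hold for all large $\kappa$.
\item[(iii)] If $g$ has density $\gamma/(\pi(\omega^2+\gamma^2))$ with $\gamma\ge10\pi K\nu$, then (N1) and (N2) hold for every $\kappa\ge10\pi K\gamma\nu$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) take $I=\R$, and note that $\Delta=\gamma$ for the uniform law. For (ii) take $\theta=\frac12$ and $I=[-\sqrt\kappa/4,\sqrt\kappa/4]$, so that $g(\R\setminus I)=o(1/\kappa)$. For (iii), each of the intervals $\pm[2\sqrt\kappa,2\sqrt\kappa+\nu]$ has measure at least $\gamma\nu/(10\pi\max\{\kappa,\gamma^2\})\ge K\nu^2/\kappa$.
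\end{proof}

The proof of Theorem~\ref{thm:sync} has a global part and a local part. The global part splits $\cJ$ into contributions of pairs of oscillators. The phase difference of a pair moves like a pendulum, and $4/\pi$ is the half-width of the flat part of the pendulum's effective Hamiltonian \cite{LPV}. The condition on $\Delta$ allows us to share the frequency mismatch among the pairs so that no pair gains from a phase slip. A Saint-Venant argument, in the style of \cite{Tou}, then shows that minimizers are concentrated in phase.

The local part borrows two ideas from \cite{CGMV}: the limiting wave is selected by its momentum, and the phase is modulated. In place of a Lyapunov functional we use a contraction. The moving frame solves a Kuramoto equation backward in time. In this frame, angular perturbations act through an operator that almost annihilates the ground state of a locked oscillator, so locked oscillators respond weakly. The other oscillators are controlled by a mixing estimate that is uniform in $\omega$.

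Theorem~\ref{thm:break} rests on a resonance. Drifting oscillators whose frequencies differ by at most $\nu$ keep their relative phases for a time of order $1/\nu$. If there are enough of them, they gain by forming a second cluster, and the linearized system has a time-periodic solution.

\medskip

Let us point out the limits of these results. Theorem~\ref{thm:sync} and (N1) concern minimizing equilibria, whereas (N2) concerns all equilibria. Theorem~\ref{thm:sync} needs $\kappa/\nu^2$ large, and its estimate carries no factor measuring the size of a perturbation, so it does not contain the local theorem of \cite{CGMV}. We do not identify the motion that replaces the wave when (N1) holds.

\medskip

Section~\ref{sec:waves} studies the response of the oscillators to a given order parameter and constructs the waves. Section~\ref{sec:tdp} proves Theorem~\ref{thm:sync}(b), and Section~\ref{sec:drift} proves Theorem~\ref{thm:break}. Two auxiliary lemmas are proved in Appendix~\ref{sec:app}.

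\section{Traveling waves and the response map}\label{sec:waves}

From now on $\kappa=1$. This is achieved by measuring time in units of $\kappa^{-1/2}$ and dividing $u$, $\omega$, $\nu$ by $\sqrt\kappa$. We set $h=2\nu$.

In this section and the next we assume \eqref{eq:hyp}, with $c_\theta$ as small as needed, and write $p=g(\R\setminus I)\le h^2$. Replacing $x$ by $x-t\int\omega\,dg_I$, we may assume that $g_I$ has mean zero. Constants $C,c$ depend only on $\theta$, and constants $C_h$ may also depend on $h$. The facts needed later are collected in Theorem~\ref{thm:waves}.

\subsection{Reduction to a fixed point problem}

A \emph{field} is a measurable complex function $\zeta(t)$ with $|\zeta|\le2$. In a moving frame, an oscillator with bounded relative frequency $\varpi(t)$ is described by
\begin{equation}\label{eq:single}
-u_t-\tfrac h2u_{yy}-\varpi u_y+\tfrac12u_y^2=-\zeta\cdot e^{iy},\qquad
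m_t-\tfrac h2m_{yy}+\bigl((\varpi-u_y)m\bigr)_y=0,
\end{equation}
where $m(t)$ is a probability density. The Hopf--Cole variables $\psi=e^{-u/h}$ and $\phi=m/\psi$ solve
\begin{equation}\label{eq:HC}
-h\psi_t=H\psi,\qquad h\phi_t=H^*\phi,\qquad H=\tfrac{h^2}2\partial_y^2+\varpi h\partial_y+\zeta\cdot e^{iy}.
\end{equation}
Hence $-h\log\phi$ solves the same equation as $u$, with time reversed and $\varpi$ replaced by $-\varpi$. The following standard bounds hold for every $h>0$ and do not depend on $\varpi$.

\begin{lemma}\label{lem:parabolic}
\begin{enumerate}
\item[(i)] If $u$ solves \eqref{eq:single} up to time $t_*$, then $|u_y|\le6\pi$ for $t\le t_*-1$. If $h\le1$, then $|u_{yy}|\le C/h$ for $t\le t_*-2$, with $C$ absolute.
\item[(ii)] There are $C_h,\lambda>0$, depending only on $h$, such that every solution of $-w_t-\frac h2w_{yy}-(\varpi+b(t,y))w_y=f$ with $|b|\le6\pi$ satisfies, for $t\le t_*-1$,
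\[
\|w_y(t)\|_\infty\le C_h\Bigl(e^{-\lambda(t_*-t)}\osc w(t_*)+\sup_{t\le s\le t_*}e^{-\lambda(s-t)}\|f(s)\|_\infty\Bigr).
\]
\end{enumerate}
\end{lemma}

We will decrease $\lambda=\lambda(h,\theta)$ when needed, and we write
\[
[f]_t=\sup_s e^{-\lambda|t-s|}|f(s)| .
\]
Let $(u,m)$ and $(\hat u,\hat m)$ solve \eqref{eq:single} on an interval $\cI$, with coefficients $(\varpi,\zeta)$ and $(\hat\varpi,\hat\zeta)$. Apply (ii) to $u-\hat u$ and to $h\log(\phi/\hat\phi)$. At distance at least $2$ from $\partial\cI$ this gives
\begin{equation}\label{eq:memory}
\|(u_y-\hat u_y)(t)\|_\infty+\|(m-\hat m)(t)\|_\infty\le C_h\bigl([\varpi-\hat\varpi]_t+[\zeta-\hat\zeta]_t+e^{-\lambda\dist(t,\partial\cI)}\bigr),
\end{equation}
where the suprema are over $\cI$. In particular, \eqref{eq:single} has a unique solution $(u_y,m)$ defined for all $t\in\R$, and it is independent of $t$ if the coefficients are.

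Given a field $\zeta=R+i\eta$ on $\R$, take this solution with $\varpi=\omega+\eta$ and define the \emph{response map}
\[
\cT^\omega[\zeta](t)=\int_\T(e^{iy}-iu_y)\,m\,dy,\qquad \cT[\zeta]=\int\cT^\omega[\zeta]\,g(d\omega).
\]
By Lemma~\ref{lem:parabolic}, $|\cT^\omega|\le20$.

\begin{lemma}\label{lem:reduction}
\begin{enumerate}
\item[(i)] Consider an equilibrium with constant momentum $|P|\le1$, and let $q$ solve $q'=-\Im(ze^{-iq})$ on an interval $\cI\subset[0,T]$. If a field $\zeta$ equals $ze^{-iq}$ on $\cI$, then
\[
|\zeta(t)-\cT[\zeta](t)+iP|\le C_he^{-\lambda\dist(t,\partial\cI)},\qquad t\in\cI .
\]
\item[(ii)] A constant $\zeta=R+i\eta$ with $R\ne0$ and $\zeta=\cT[\zeta]-iP$ defines a traveling wave with $Z=\zeta$, speed $-\eta$ and momentum $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the variable $y=x-q(t)$, the equilibrium solves \eqref{eq:single} on $\cI$ with $\varpi=\omega+\Im\zeta$, and $\iint(e^{iy}-iu_y)m=\zeta+iP$. Now apply \eqref{eq:memory}.

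(ii) Let $(U',M)$ be the stationary solution. Differentiating its first equation and integrating against $M$ gives $\int M(R\sin y-\eta\cos y)=0$. The real part of the fixed point equation is $\iint M\cos y=R$, so $\iint M\sin y=\eta$. Thus $\iint Me^{iy}=\zeta$, and the imaginary part gives $-\iint MU'=P$.
\end{proof}

We estimate $\cT^\omega$ with a perturbation lemma. Let $\cH$ be $L^2(\T)$ with a smooth positive weight and norm $\|\cdot\|$. Let $\cV$ be $H^1(\T)$ with an equivalent Hilbert norm $\|\cdot\|_\cV\ge\|\cdot\|$. Let $\Omega$ be smooth, with $\|\Omega\|=1$ and $\|\Omega\|_\cV\le2$. Given a second order elliptic operator $A$ with smooth coefficients, let $A^\perp$ be its compression to $\Omega^\perp\subset\cH$.

\begin{lemma}\label{lem:riccati}
Assume that
\[
\int_0^\infty e^{\lambda t}\|e^{-tA^\perp}\|_{\Omega^\perp\to\cV}\,dt\le\tau,\qquad
\|A\Omega\|+\|A^*\Omega\|+\sup_t\|B(t)\|_{\cV\to\cH}\le\frac1{10\tau}.
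\]
Then the solution of $f_t+(A+B(t))f=0$, $f(t_*)=\Omega$, is at each time $t\ge t_*$ a multiple of $\Omega+r(t)$, where $r\perp\Omega$ and
\[
\|r(t)\|_\cV\le2\tau\bigl(\|A\Omega\|+\sup_s\|B(s)\Omega\|\bigr)\le\tfrac12 .
\]
If $\hat B$ satisfies the same assumption, with remainder $\hat r$, then
\[
\|r(t)-\hat r(t)\|_\cV\le3\tau\sup_{s\le t}e^{-\lambda(t-s)}\bigl\|(B-\hat B)(s)(\Omega+\hat r(s))\bigr\| .
\]
\end{lemma}

We will apply this to $\phi$, and to $\psi$ with time reversed, each multiplied by a fixed positive function. By Lemma~\ref{lem:parabolic}, the bounds pass to the solutions defined on all of $\R$ when $|t_*|\to\infty$.

\subsection{Locked oscillators}

Fix $\theta_1\in(\theta,1)$. Since $\frac\pi2|\sin(y/2)|$ has mean $1$, we can choose a smooth even function $a\ge0$ on $\T$, vanishing near $0$, with mean $1$ and $a\le\frac{\theta_1}\theta\frac\pi2|\sin(y/2)|$. Then $\Gamma(y)=\int_0^y(1-a)$ is periodic, and
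\begin{equation}\label{eq:a}
\tfrac12\omega^2a(y)^2\le\theta_1^2(1-\cos y)\qquad\text{for }|\omega|\le4\theta/\pi .
\end{equation}
Let $\mathcal B$ be the disc $\{|\zeta-1|\le h^{5/8}\}$.

\begin{proposition}\label{prop:locked}
If $h$ is small, $|\omega|\le4\theta/\pi$, and the fields $\zeta,\hat\zeta$ take values in $\mathcal B$, then
\[
|\cT^\omega[\zeta]-1+i\omega|\le Ch,\qquad |\cT^\omega[\zeta](t)-\cT^\omega[\hat\zeta](t)|\le C\sqrt h\,[\zeta-\hat\zeta]_t .
\]
\end{proposition}

\begin{proof}
We use an imaginary gauge transformation, as in \cite{HN}, to move the drift away from the well. By \eqref{eq:HC}, the functions $f=e^{\omega\Gamma/h}\psi$ and $\tilde f=e^{-\omega\Gamma/h}\phi$ solve, up to factors depending only on time,
\[
-f_t+(A+B)f=0,\qquad \tilde f_t+(A+B)^*\tilde f=0 .
\]
Here, with $G_1=1-\cos y$ and $G_2=h\partial_y+\omega a+\sin y$,
\[
A=\frac1h\Bigl(-\frac12(h\partial_y+\omega a)^2+G_1\Bigr)-\frac12,\qquad B=\frac1h\bigl((R-1)G_1-\eta G_2\bigr).
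\]
Take $\cH=L^2(dy)$, $\|f\|_\cV^2=\|f\|^2+h\|f'\|^2+h^{-1}\int G_1f^2$, and $\Omega$ proportional to $e^{\cos y/h}$.

\emph{Step 1: the hypotheses of Lemma~\ref{lem:riccati}.} We have $(h\partial_y+\sin y)\Omega=0$. Up to exponentially small terms supported where $a\ne0$, both $A\Omega$ and $A^*\Omega$ equal $(G_1^2/2h-G_1/2)\Omega$. Together with \eqref{eq:a}, this gives
\begin{equation}\label{eq:G}
\|A\Omega\|+\|A^*\Omega\|+\|G_j\Omega\|\le Ch,\qquad \|G_jf\|+\|G_j^*f\|\le C\sqrt h\,\|f\|_\cV .
\end{equation}
Hence $B$ and $B^*$ have norm at most $Ch^{1/8}$ from $\cV$ to $\cH$. Also $\|\Omega\|_\cV^2\to\frac74$ as $h\to0$.

By \eqref{eq:a}, the bilinear form of $A$ is bounded by $C$ on $\cV\times\cV$, and
\[
\langle Af,f\rangle+\tfrac12\|f\|^2=\int\frac h2f'^2+\frac1h\Bigl(G_1-\frac12\omega^2a^2\Bigr)f^2\ge c\bigl(\|f\|_\cV^2-\|f\|^2\bigr).
\]
We claim that $\langle Af,f\rangle\ge\frac12\|f\|^2$ on $\Omega^\perp$ for small $h$. This is the usual harmonic approximation \cite{Sim}. If it fails, there are $h_n\to0$, admissible $\omega_n$, and unit vectors $f_n\perp\Omega$ with $\langle Af_n,f_n\rangle<\frac12$. They are bounded in $\cV$, so a subsequence of $h_n^{1/4}f_n(\sqrt{h_n}s)$ converges in $L^2(\R)$ and weakly in $H^1_{\rm loc}$. The limit $f$ is a unit vector orthogonal to $e^{-s^2/2}$ with $\frac12\int(f'^2+s^2f^2)\le1$. This is impossible, since the second eigenvalue of the harmonic oscillator is $\frac32$.

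So $\langle Af,f\rangle\ge c\|f\|_\cV^2$ on $\Omega^\perp$. An operator defined by a bounded coercive form generates an analytic semigroup, with bounds depending only on the two constants of the form \cite[Chapters VI and IX]{Kato}. Thus $\|e^{-tA^\perp}\|+t\|A^\perp e^{-tA^\perp}\|\le Ce^{-ct}$. Coercivity then gives $\|e^{-tA^\perp}\|_{\Omega^\perp\to\cV}\le Ct^{-1/2}e^{-ct}$, and the same holds for the adjoint. Lemma~\ref{lem:riccati} therefore applies with $\tau=C$.

\emph{Step 2: the estimates.} Normalize $f=\Omega+r$ and $\tilde f=\Omega+\tilde r$. Then
\[
\cT^\omega[\zeta]=1-\langle G_1\rangle+i\langle G_2\rangle-i\omega,\qquad
\langle G\rangle:=\frac{\langle\Omega+\tilde r,G(\Omega+r)\rangle}{1+\langle\tilde r,r\rangle}.
\]
By \eqref{eq:G}, $\|B\Omega\|\le Ch^{5/8}$. Hence $\|r\|_\cV\le Ch^{5/8}$ and
\begin{equation}\label{eq:Gr}
\|G_j(\Omega+r)\|\le Ch ,
\end{equation}
which proves the first claim. Let $\delta$ denote the difference between the quantities for $\zeta$ and for $\hat\zeta$. The second part of Lemma~\ref{lem:riccati}, with \eqref{eq:Gr} for $r$ and \eqref{eq:G} for $\tilde r$, gives
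\[
\|\delta r(t)\|_\cV\le C[\delta\zeta]_t,\qquad \|\delta\tilde r(t)\|_\cV\le Ch^{-1/2}[\delta\zeta]_t .
\]
Therefore $|\delta\langle G_j\rangle|\le C(\sqrt h\,\|\delta r\|_\cV+h\|\delta\tilde r\|)\le C\sqrt h\,[\delta\zeta]_t$.
\end{proof}

\subsection{Oscillators of arbitrary frequency}

\begin{lemma}\label{lem:poincare}
Let $(U',M)$ be the stationary solution of \eqref{eq:single} for constants $\varpi\in\R$ and $\zeta\ne0$. Then $\int Mf^2\le\pi^2\int Mf'^2$ whenever $\int Mf=0$.
\end{lemma}

\begin{proof}
After a rotation, $\zeta=R>0$. By uniqueness, $\phi(y)$ is proportional to $\psi(-y)$, so $M$ is even. Set $b=\varpi-U'$ and $w=M'/(2M)$. The two equations read
\[
\tfrac h2b'+\tfrac12b^2=\text{const}-R\cos y,\qquad b=hw+j/M,
\]
where $j$ is a constant. Substituting the second into the first and differentiating, we get
\[
\tfrac{h^2}2(w''+2ww')-2j^2M^{-2}w=R\sin y .
\]
So $w$ has no positive maximum in $(0,\pi)$. Since $w(0)=w(\pi)=0$, the density $M$ is nonincreasing on $[0,\pi]$. It follows that
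\[
\int_0^\pi M(f-f(0))^2\le\pi\int_0^\pi\int_0^yM(s)f'(s)^2\,ds\,dy\le\pi^2\int_0^\pi Mf'^2 .
\]
The same holds on $[-\pi,0]$.
\end{proof}

\begin{proposition}\label{prop:tail}
There are absolute constants $c_1,C_1>0$ such that, for $h\le1$, $\omega\in\R$, any constant $\bar\zeta$ with $|\bar\zeta-1|\le\frac12$, and any field with $\|\zeta-\bar\zeta\|_\infty\le c_1h^2$,
\[
|\cT^\omega[\zeta](t)-\cT^\omega[\bar\zeta]|\le C_1h^{-2}[\zeta-\bar\zeta]_t .
\]
\end{proposition}

\begin{proof}
Let $(U',M)$ correspond to $\bar\zeta=\bar R+i\bar\eta$. Set $b=\omega+\bar\eta-U'$ and $\cL=\frac h2\partial_y^2+b\partial_y$. Up to a factor depending on time, $f=\psi e^{U/h}$ solves $-f_t+(A+B)f=0$ with
\[
A=-\cL,\qquad B=-(\eta-\bar\eta)\partial_y-\frac1h\bigl((\zeta-\bar\zeta)\cdot e^{iy}-(\eta-\bar\eta)U'\bigr).
\]
Take $\cH=L^2(M\,dy)$, $\|f\|_\cV^2=\|f\|^2+h^2\|f'\|^2$ and $\Omega=1$. Then $A\Omega=A^*\Omega=0$ and $\|B\|_{\cV\to\cH}\le C|\zeta-\bar\zeta|/h$.

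Let $k(t)=e^{t\cL}k_0$ with $k_0\perp1$. Since $|b'|\le C/h$ by Lemma~\ref{lem:parabolic},
\[
\frac d{dt}\|k\|^2=-h\|k'\|^2,\qquad \frac d{dt}\|k'\|^2\le\frac Ch\|k'\|^2 .
\]
Lemma~\ref{lem:poincare} gives $\|k(t)\|\le e^{-ht/2\pi^2}\|k_0\|$. For $t\le h$ we also have
\[
t\|k'(t)\|^2\le C\int_0^t\|k'\|^2\le \frac Ch\|k_0\|^2 .
\]
Hence $\|k(t)\|_\cV\le C(1+\sqrt{h/t})e^{-ht/2\pi^2}\|k_0\|$ for all $t>0$. For $\lambda\le h/4\pi^2$ and $c_1$ small, Lemma~\ref{lem:riccati} applies with $\tau=C/h$.

Comparing with $\hat B=0$, we find $f=1+r$ with $\|r(t)\|_\cV\le Ch^{-2}[\zeta-\bar\zeta]_t$. By time reversal, the same bound holds for the remainder $\tilde r$ of $\phi e^{-U/h}/M$. The claim follows from
\[
\cT^\omega[\zeta]=\frac{\int M(1+\tilde r)\bigl((e^{iy}-iU')(1+r)+ihr_y\bigr)}{1+\int Mr\tilde r}.\qedhere
\]
\end{proof}

\subsection{Construction of the waves}

The next lemma is a continuous version of the Landau--Moon theorem on score vectors of tournaments \cite{Moon}.

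\begin{lemma}\label{lem:kernel}
There is a measurable antisymmetric kernel $\mathsf k$ with $|\mathsf k|\le4\theta/\pi$ and $\int\mathsf k(\omega,\omega')g_I(d\omega')=\omega$ for $g_I$-a.e.\ $\omega$. In particular $|\omega|\le4\theta/\pi$ for $g_I$-a.e.\ $\omega$.
\end{lemma}

\begin{proof}
Let $\Delta=4\theta/\pi$. The functions $\int\mathsf k(\cdot,\omega')g_I(d\omega')$, with $\mathsf k$ antisymmetric and $|\mathsf k|\le\Delta$, form a closed convex subset of $L^2(g_I)$. Its support function is $f\mapsto\frac\Delta2\iint|f(\omega)-f(\omega')|\,dg_I\,dg_I$. By \eqref{eq:hyp}, $\int_A\omega\,dg_I\le\Delta\,g_I(A)g_I(A^c)$ for every $A$. Integrating this over the level sets $A=\{f>s\}$ gives
\[
\int\omega f\,dg_I\le\frac\Delta2\iint|f(\omega)-f(\omega')|\,dg_I\,dg_I .
\]
The Hahn--Banach theorem concludes.
\end{proof}

\begin{theorem}\label{thm:waves}
If $c_\theta$ is small enough, then $120p\le c_1h^2$ and the following hold.
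\begin{enumerate}
\item[(i)] For every field $\zeta$ with values in $\mathcal B$ and every constant $\bar\zeta\in\mathcal B$,
\begin{align}
|\cT[\zeta](t)-\cT[\bar\zeta]|&\le\tfrac14[\zeta-\bar\zeta]_t+40p,\label{eq:rough}\\
|\cT[\zeta](t)-\cT[\bar\zeta]|&\le\tfrac12[\zeta-\bar\zeta]_t\qquad\text{if }\|\zeta-\bar\zeta\|_\infty\le c_1h^2.\label{eq:fine}
\end{align}
\item[(ii)] For $|P|\le4h$ there is a unique constant $\zeta_P\in\mathcal B$ with $\zeta_P=\cT[\zeta_P]-iP$, and $|\zeta_P-\zeta_{P'}|\le2|P-P'|$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Use Proposition~\ref{prop:locked} on $I$. Outside $I$, use $|\cT^\omega|\le20$ for \eqref{eq:rough}, and Proposition~\ref{prop:tail} with $C_1p\le h^2/4$ for \eqref{eq:fine}.

(ii) Since $g_I$ is centered, Proposition~\ref{prop:locked} gives $|\cT[\zeta]-1|\le Ch$ on $\mathcal B$. So $\zeta\mapsto\cT[\zeta]-iP$ maps $\mathcal B$ into itself. It is continuous by \eqref{eq:memory}, and Brouwer's theorem gives a fixed point. If $|P-P'|\le c_1h^2/4$, then by \eqref{eq:rough} any two corresponding fixed points are within $c_1h^2$ of each other. By \eqref{eq:fine} they are then within $2|P-P'|$. This gives uniqueness, and the Lipschitz bound follows by subdividing $[P,P']$.
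\end{proof}

Together with Lemma~\ref{lem:reduction}(ii), this proves Theorem~\ref{thm:sync}(a), with $Z_P=\zeta_P$ and $\xi_P=-\Im\zeta_P$.

\section{Analysis of the time-dependent problem}\label{sec:tdp}

\subsection{Minimizing equilibria and their momentum}

For a field $z$, let $u[z]$ solve the first equation of \eqref{eq:mfg} with terminal value $u_T$, and set
\[
\cS[z]=\frac12\int_0^T|z|^2dt+\iint u^\omega[z](0,x)\,m_0^\omega(dx)\,g(d\omega).
\]
The next proposition holds for all $g$ and $\nu$.

\begin{proposition}\label{prop:min}
The potential $\cJ$ has minimizers. Each of them is an equilibrium whose order parameter minimizes $\cS$ among all fields. Its momentum $P=\E\alpha_t$ is constant, and $|P|\le\pi/T$.
\end{proposition}

\begin{proof}
Write $z_\alpha=\E e^{iX_t}$. For every $\alpha$ and $z$, It\^o's formula gives
\[
\cJ(\alpha)=\cS[z]+\frac12\E\int_0^T\bigl|\alpha_t+u_x[z](t,X_t)\bigr|^2dt-\frac12\int_0^T|z-z_\alpha|^2dt .
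\]
Taking $z=z_\alpha$, and then $\alpha=-u_x[z]$, shows that $\inf\cJ=\inf\cS$. It also shows that a minimizer $\alpha$ equals $-u_x[z_\alpha]$ and that $z_\alpha$ minimizes $\cS$.

Along a minimizing sequence $\E\int\alpha^2$ is bounded, so the functions $z_\alpha$ are equicontinuous. A uniform limit $z$ minimizes $\cS$, and its feedback $-u_x[z]$ minimizes $\cJ$.

Finally, add to a minimizer a deterministic control $v(t)$ with $\int_0^Tv\in2\pi\mathbb Z$. This changes neither $|z|$ nor the terminal cost, so $\int_0^T(v\,\E\alpha_t+\frac12v^2)\,dt\ge0$. Choosing $\int v=0$ shows that $\E\alpha_t$ is constant. Choosing $v=\pm2\pi/T$ gives $|P|\le\pi/T$.
\end{proof}

\subsection{Concentration in phase}

Fix a minimizing equilibrium with $T\ge2/h+1$. Let $\E_I$ be the expectation conditioned on $\omega\in I$, and set
\[
z_I=\E_Ie^{iX_t},\qquad D=1-|z_I|^2,\qquad q_I=\arg z_I .
\]

\begin{proposition}\label{prop:conc}
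On $\cI=[1/h,\,T-1-1/h]$ we have $D+|q_I'|\le Ch^{2/3}$.
\end{proposition}

\begin{proof}
Let $\beta=\omega+\alpha$. For $\omega\in I$ and $t\le T-1$ we have $|\beta|\le C$. Let $(\omega',X',\beta')$ be an independent copy, also conditioned on $I$, and let $d=X-X'$. Then $D=\E_I(1-\cos d)$. Since $|P|\le\pi h$ and $p\le h^2$, we also have $|\E_I\beta|\le Ch$. It\^o's formula gives
\[
D'=\E_I[(\beta-\beta')\sin d+h\cos d],\qquad |z_I|\,q_I'=\E_I[\beta\cos(X-q_I)] .
\]
Hence, for $t\le T-1$,
\begin{equation}\label{eq:ode}
|D'|\le C(\sqrt D+h),\qquad\text{and}\qquad |q_I'|\le C(D+h)\ \text{ where }D\le\tfrac12 .
\end{equation}
Consider the running cost
\[
\ell=\tfrac12\E_I\beta^2-\E_I[\omega\beta]+\tfrac12D .
\]
Suppose we modify only the oscillators in $I$, on a time interval of length $L$, and restore their law at its end. Then $\cJ$ changes by $(1-p)$ times the change of $\int\ell$, up to $O(pL)$.

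\emph{Step 1: a lower bound.} By Lemma~\ref{lem:kernel}, $\E_I[\omega\beta]=\frac12\E_I[\mathsf k\,(\beta-\beta')]$, where $\mathsf k=\mathsf k(\omega,\omega')$. Let $\Phi=\frac12\E_I[\mathsf k\,\Gamma(d)]$. Since $\Gamma'=1-a$, It\^o's formula gives
\[
\E_I[\omega\beta]=\tfrac12\E_I[\mathsf k\,a(d)(\beta-\beta')]+\Phi'+O(h).
\]
Moreover $\E_I\beta^2\ge\frac12\E_I(\beta-\beta')^2$. Completing the square and using \eqref{eq:a}, we obtain
\begin{equation}\label{eq:lower}
\ell\ge\tfrac12D-\tfrac14\E_I[\mathsf k^2a(d)^2]-\Phi'-Ch\ge\tfrac12(1-\theta_1^2)D-\Phi'-Ch .
\end{equation}

\emph{Step 2: a competitor.} Let $0\le t_1<t_2\le T-1$ with $L=t_2-t_1\ge2$. Write $D_j=D(t_j)$ and $q_j=q_I(t_j)$, with $q_j$ arbitrary if $z_I(t_j)=0$. Enlarge the initial $\sigma$-field by a variable $\hat X_{t_2}$ which, given $\omega$, has law $m^\omega(t_2)$ and is independent of everything else. For $t\ge t_2$, let $\hat X$ follow the equilibrium feedback.

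Let $Y_1,Y_2\in(-\pi,\pi]$ represent $X_{t_1}-q_1$ and $\hat X_{t_2}-q_2$. Then $\E_IY_j^2\le CD_j$. Since $|\Gamma(s)-s|\le Cs^2$ for $|s|\le2\pi$,
\begin{equation}\label{eq:Phi}
\Phi(t_j)=\E_I[\omega Y_j]+O(D_j).
\end{equation}
Let $Q$ be an affine path on $[t_1,t_2]$ joining $q_1$ to $q_2$ modulo $2\pi$, with increment $\delta\in[-\pi,\pi]$. Let $dN=-N\,dt+\sqrt h\,dW$ on $[t_1,t_2]$ with $N_{t_1}=0$, and let $N_t=(t_2+1-t)_+N_{t_2}$ afterwards. We steer the oscillators in $I$ along
\[
\tilde X_t=\begin{cases}
Q(t)+(t_1+1-t)_+Y_1+(t-t_2+1)_+Y_2+N_t,& t_1\le t\le t_2,\\
\hat X_t+N_t,& t\ge t_2 .
\end{cases}
\]
The process $N$ is centered, has variance at most $h$, and is independent of $(\omega,Y_1,Y_2)$. Also $\E_I\omega=0$. The running cost $\tilde\ell$ of $\tilde X$ therefore satisfies
\[
\int_{t_1}^{t_2}\tilde\ell\le-\E_I[\omega(Y_2-Y_1)]+C\bigl(D_1+D_2+hL+\delta^2/L\bigr).
\]
On $[t_2,t_2+1]$ we have $\tilde\ell\le\ell+Ch$, because $N_{t_2}$ is centered and independent of $\hat X$. After time $t_2+1$ the law is the original one. Minimality, \eqref{eq:lower} and \eqref{eq:Phi} now give
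\begin{equation}\label{eq:window}
\int_{t_1}^{t_2}D\le C\bigl(D_1+D_2+hL+\delta^2/L\bigr).
\end{equation}

\emph{Step 3: conclusion.} We have $|\delta|\le C\int_{t_1}^{t_2}(D+h)$. Indeed, if $D\le\frac12$ on $[t_1,t_2]$, this follows from \eqref{eq:ode}. Otherwise $\int D\ge c$, because $D$ is Lipschitz. Since $\delta^2\le\pi|\delta|$, the last term in \eqref{eq:window} can be absorbed when $L\ge2L_1$, with $L_1=L_1(\theta)\ge1$.

For $t\in\cI$, the function $F(s)=\int_{t-s}^{t+s}D$ thus satisfies
\[
F\le C_2(F'+hs)\qquad\text{for }L_1\le s\le1/h .
\]
Integrating $(e^{-s/C_2}F)'\ge-hse^{-s/C_2}$ and using $F(1/h)\le2/h$, we obtain $F(L_1)\le Ch$. By \eqref{eq:ode}, $\sqrt{D+h^2}$ has Lipschitz constant at most $C$. Hence $D(t)^{3/2}\le C(F(L_1)+h^2)\le Ch$. The bound on $q_I'$ follows from \eqref{eq:ode}.
\end{proof}

\subsection{Analysis in the moving frame}

\begin{proof}[Proof of Theorem~\ref{thm:sync}(b)]
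By Proposition~\ref{prop:conc}, $z=e^{iq_I}+O(h^{2/3})$ on $\cI$. Solve $q'=-\Im(ze^{-iq})$ backward in time, with $q=q_I$ at the right end of $\cI$. Then
\[
(q-q_I)'=\sin(q-q_I)+O(h^{2/3}),
\]
so $|q-q_I|\le Ch^{2/3}$ on $\cI$. Since $\frac23>\frac58$, the function $\zeta=ze^{-iq}$ takes values in $\mathcal B$. We extend it by $\zeta_P$ outside $\cI$, which is possible because $|P|\le4h$.

Let $\varrho_\cI(t)=e^{-\lambda\dist(t,\R\setminus\cI)}$. Lemma~\ref{lem:reduction}(i) and \eqref{eq:rough} give, for all $t\in\R$,
\[
|\zeta(t)-\zeta_P|\le\tfrac14[\zeta-\zeta_P]_t+40p+C_h\varrho_\cI(t).
\]
The operation $f\mapsto[f]$ is monotone and subadditive, and it leaves each function on the right unchanged. Applying it, we get $[\zeta-\zeta_P]_t\le54p+C_h\varrho_\cI(t)$. Hence $|\zeta-\zeta_P|\le c_1h^2$ on an interval $\cI'\subset\cI$, obtained by removing end segments whose length depends only on $h$ and $\theta$.

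Redefine $\zeta$ to be $\zeta_P$ outside $\cI'$, and repeat the argument with \eqref{eq:fine} in place of \eqref{eq:rough}. This yields
\[
[\zeta-\zeta_P]_t\le C_h\varrho_{\cI'}(t)\le C_h\bigl(e^{-\lambda t}+e^{-\lambda(T-t)}\bigr).
\]
By \eqref{eq:memory}, the desired estimate holds at distance at least $2$ from the ends of $\cI'$, with $q(t)$ in place of $\xi_Pt+\vartheta$.

Finally $|q'-\xi_P|\le|\zeta-\zeta_P|$. Set $\vartheta=q(T/2)-\xi_PT/2$ and integrate from $T/2$, to get
\[
|q(t)-\xi_Pt-\vartheta|\le C_h\bigl(e^{-\lambda t}+e^{-\lambda(T-t)}\bigr).
\]
By Lemma~\ref{lem:parabolic}, $M_P^\omega$ and $\partial_xU_P^\omega$ are Lipschitz uniformly in $\omega$, which completes the proof.
\end{proof}

\section{Drifting oscillators and instability}\label{sec:drift}

In this section $g$ and $\nu$ are arbitrary, and constants may depend on them. For $(R,\xi)\in[0,1]\times\R$, let $(U,M,\bar\lambda)$ be the stationary solution of \eqref{eq:single} with $\zeta=R$ and $\varpi=\omega-\xi$. It describes an oscillator of frequency $\omega$ facing the order parameter $Re^{i\xi t}$, and $\bar\lambda\in[-R,0]$ is its optimal cost per unit time. The drift $b=\varpi-U'$ has mean $\varpi$ and solves
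\begin{equation}\label{eq:b}
\nu b'+\tfrac12b^2=E+R(1-\cos y),\qquad E:=\tfrac12\varpi^2-\bar\lambda-R .
\end{equation}
We say that the oscillator \emph{drifts} if $E>0$. Time averages are denoted by an overline.

\subsection{Linear response and resonance}

We use two elementary test controls. First, let $k=s-\frac4\pi\sqrt R>0$ and let $y'=v(y):=\sqrt{k^2+2R(1-\cos y)}$. The mean of $v$ over $\T$ is at most $s$, and
\[
\tfrac12y'^2-sy'+R(1-\cos y)=(v(y)-s)y'-\tfrac12k^2 .
\]
Hence this path satisfies
\begin{equation}\label{eq:pendulum}
\overline{\tfrac12y'^2-sy'+R(1-\cos y)}\le-\tfrac12\bigl(s-\tfrac4\pi\sqrt R\bigr)^2 .
\end{equation}
Second, an oscillator can follow any smooth path up to an error $N$ with $dN=-N\,dt+\sqrt{2\nu}\,dW$. When $|z|\le1$, this costs at most $\nu$ per unit time more than the noiseless motion.

\begin{lemma}\label{lem:E}
We have $\frac12\varpi^2-1\le E\le\frac12\varpi^2$, and $E\ge\frac12(|\varpi|-\frac4\pi)^2-\nu$ if $|\varpi|>\frac4\pi$. If $E>0$, then $2E\le b^2\le2E+4$.
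\end{lemma}

\begin{proof}
The first claim follows from $\bar\lambda\in[-R,0]$. The second follows from the two test controls, with $s=|\varpi|$. If $E>0$, then $b'>0$ at every zero of $b$, so the periodic function $b$ has no zero. Evaluating \eqref{eq:b} at its extrema gives the last claim.
\end{proof}

Let $Y$ be the stationary diffusion with generator $\cL=\nu\partial_y^2+b\partial_y$, and let $\cL^\dagger$ be the adjoint of $\cL$ in $L^2(M)$. Identify $\mathbb C$ with $\R^2$ and set
\[
\sigma=e^{iy}-\int Me^{iy},\qquad \chi(t)=\int\E[\sigma(Y_t)\otimes\sigma(Y_0)]\,g(d\omega).
\]
By Lemma~\ref{lem:parabolic}(ii), $e^{t\cL}$ and $e^{t\cL^\dagger}$ decay exponentially on functions of zero $M$-mean, uniformly in $\omega$. So $\chi$ decays exponentially. The matrix $\hat\chi(\mu)=\int\chi(t)e^{-i\mu t}dt$ is Hermitian and nonnegative, depends continuously on $\mu$, and vanishes at infinity.

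We call $(R,\xi)$ \emph{resonant} if $\hat\chi(\mu)/2\nu$ has an eigenvalue larger than $1$ for some $\mu>0$. This is a condition of Penrose type, like the one used in \cite{CCS25} at the incoherent state.

\begin{lemma}\label{lem:resonance}
For every $\epsilon>0$ there is $K(\epsilon)$, depending only on $\epsilon$, with the following property. If $E\ge\epsilon$ on a Borel set $J$ of frequencies with diameter at most $\nu$, and $g(J)\ge K(\epsilon)\nu^2$, then $(R,\xi)$ is resonant.
\end{lemma}

\begin{proof}
Discarding at most half of the mass and reflecting $y$ if necessary, we may assume that $b>0$ for $\omega\in J$. By Lemma~\ref{lem:E}, $\max b\le\Lambda\min b$ with $\Lambda=\sqrt{1+2/\epsilon}$.

Suppose that a periodic function $f$ solves $\pm\nu f'+\beta f=\text{const}$, where $0<\max\beta\le\Lambda\min\beta$. Evaluating the equation at the extrema of $f$ shows that $f$ lies between $\Lambda^{-1}$ and $\Lambda$ times its mean. Fix $\omega_0\in J$. We apply this observation three times.
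\begin{itemize}
\item With $f=M$ it gives $M\ge1/(2\pi\Lambda)$, hence $|\int Me^{iy}|^2\le1-1/\Lambda$.
\item With $f=b^\omega-b^{\omega_0}$ and $\beta=\frac12(b^\omega+b^{\omega_0})$ it gives $|b^\omega-b^{\omega_0}|\le\Lambda\nu$.
\item Let $\Theta'$ be the periodic function of mean $1$ with $\nu\Theta''+b^{\omega_0}\Theta'=\rho$, for a suitable constant $\rho>0$. Then $\Lambda^{-1}\le\Theta'\le\Lambda$.
\end{itemize}
By It\^o's formula, for every $\omega\in J$,
\[
\E|\Theta(Y_t)-\Theta(Y_0)-\rho t|\le\Lambda^2\nu t+\Lambda\sqrt{2\nu t}.
\]
Let $\delta=1/(8\Lambda^4)$, and consider the times $t\in[0,\delta^2/\nu]$ with $\dist(\rho t,2\pi\mathbb Z)\le\delta$. They form a set of measure at least $\delta^3/(2\pi\nu)$. At these times $\E|e^{iY_t}-e^{iY_0}|\le4\Lambda^3\delta$, so
\[
c_J(t):=\frac1{g(J)}\int_J\E[\sigma(Y_t)\cdot\sigma(Y_0)]\,g(d\omega)\ge\frac1{2\Lambda}.
\]
The function $c_J$ is even and positive definite, and $c_J(0)\le1$. Plancherel's identity therefore gives
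\[
\sup\hat c_J\ge\frac{\int\hat c_J^{\,2}}{\int\hat c_J}=\frac{\int c_J^2}{c_J(0)}\ge\frac{\delta^3}{8\pi\Lambda^2\nu}.
\]
The largest eigenvalue of $\hat\chi$ is at least $\frac12\operatorname{tr}\hat\chi\ge\frac12g(J)\hat c_J$, and the claim follows.
\end{proof}

\subsection{Instability of resonant waves}

\begin{proposition}\label{prop:unstable}
A traveling wave with order parameter $Re^{i\xi t}$ is not stable if $(R,\xi)$ is resonant.
\end{proposition}

\begin{proof}
Write $v,\tilde v$ for the variations of $\log\psi,\log\phi$, normalized to have zero $M$-mean, and $k$ for the variation of $ze^{-i\xi t}$. The linearized system is
\begin{equation}\label{eq:lin}
-v_t-\cL v=\frac{k\cdot\sigma}{2\nu},\qquad \tilde v_t-\cL^\dagger\tilde v=\frac{k\cdot\sigma}{2\nu},\qquad k=\iint M(v+\tilde v)\,\sigma\,dy\,dg .
\end{equation}
We consider solutions that are bounded in $(t,y,\omega)$. On the whole line, Duhamel's formula shows that \eqref{eq:lin} is equivalent to $2\nu k=\chi*k$. By resonance and continuity, $\hat\chi(\mu)/2\nu$ has the eigenvalue $1$ for some $\mu>0$. Hence there is a nonzero solution $S^*=(k^*,v^*,\tilde v^*)$ which is periodic in time and has zero time average.

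For two solutions of \eqref{eq:lin}, the symplectic form
\[
\Sigma=\iint M(v_1\tilde v_2-v_2\tilde v_1)\,dy\,dg
\]
is constant in time, because $2\nu\Sigma'=k_2\cdot k_1-k_1\cdot k_2=0$. Assume, for contradiction, that the wave is stable.

\emph{Step 1: solutions on the half line.} Let $f^\omega(y)$ be smooth in $y$, bounded uniformly in $\omega$, and of zero $M$-mean. Apply \eqref{eq:stable} to $m_0=M(1+\epsilon f)$, and write $z=e^{i\xi t}(R+\epsilon k_\epsilon)$. Along a sequence $\epsilon\to0$, $k_\epsilon$ converges weakly-$*$ to some $k$, with $|k-i\vartheta R|\le Ce^{-\lambda t}$ for some $\vartheta\in\R$.

In the frame of the wave, set $v_\epsilon=(U-u)/(2\nu\epsilon)$ and $n_\epsilon=(m-M)/\epsilon$. By Lemma~\ref{lem:parabolic}, $\partial_yv_\epsilon$ is bounded. So $v_\epsilon$ solves the first equation of \eqref{eq:lin} with $k_\epsilon$, up to $O(\epsilon)$ and a function of time. Moreover
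\[
\partial_tn_\epsilon-\nu\partial_y^2n_\epsilon+\partial_y(bn_\epsilon)=-2\nu\,\partial_y(m\,\partial_yv_\epsilon),\qquad k_\epsilon=\iint n_\epsilon e^{iy}.
\]
By Duhamel's formula, $\partial_yv_\epsilon$ converges pointwise and $n_\epsilon$ converges weakly in $y$, with bounds uniform in $\omega$. Write the limits as $v_y$ and $M(v+\tilde v)$. Since $\cL+\cL^\dagger=2\nu M^{-1}\partial_y(M\partial_y\,\cdot)$, we obtain a solution of \eqref{eq:lin} on $[0,\infty)$ with $(v+\tilde v)(0)=f$.

As $t\to\infty$, this solution converges to $\vartheta S^{\rm rot}$, where $S^{\rm rot}$ is the stationary solution of the first two equations with $k=iR$. We denote it by $S[f]$.

\emph{Step 2: the contradiction.} Let $S^\circ=S^*-S[(v^*+\tilde v^*)(0)]$, so that $(v^\circ+\tilde v^\circ)(0)=0$. Consider $\Sigma$ for the pair $S^\circ$ and $S[v^\circ(0)]$. At $t=0$ it equals $\iint Mv^\circ(0)^2$. Its long-time average is zero, because $S^*$ has zero average and the form vanishes on multiples of $S^{\rm rot}$. Hence $v^\circ(0)=\tilde v^\circ(0)=0$.

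Extended by zero to $t<0$, $S^\circ$ is therefore a bounded solution on $\R$, and $2\nu k^\circ=\chi*k^\circ$. Multiply this identity by $e^{-\delta t}$, with $\delta>0$ small, and take Fourier transforms. The determinant of $\mathrm{Id}-\hat\chi(\mu-i\delta)/2\nu$ is analytic in $\mu$ and tends to $1$ at infinity, so its real zeros are isolated. Thus $k^\circ=0$. This is impossible, since $k^*$ oscillates while $k^*-k^\circ$ converges.
\end{proof}

\subsection{Minimizing equilibria stay away from waves}

For a field $z$, let $u$ solve the first equation of \eqref{eq:mfg} with $u(t_2)=0$. Define
\[
\cS_{t_1,t_2}[z]=\frac12\int_{t_1}^{t_2}|z|^2dt+\int u^\omega(t_1,0)\,g(d\omega),\qquad \cF[z]=\limsup_{L\to\infty}\frac1L\cS_{0,L}[z].
\]
Since $\osc U$ is bounded uniformly, the comparison principle gives, for $|Z|=R$,
\begin{equation}\label{eq:F}
\cS_{t_1,t_2}[Ze^{i\xi t}]=(t_2-t_1)\cF(R,\xi)+O(1),\qquad \cF(R,\xi):=\tfrac12R^2+\int\bar\lambda\,dg .
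\end{equation}
Integrating the stationary equation gives $\bar\lambda=-\frac1{4\pi}\int_\T U'^2$, which tends to $0$ as $|\varpi|\to\infty$ by Lemma~\ref{lem:E}. Since $\cF(0,0)=0$, the continuous function $\cF(R,\xi)$ attains its minimum $\cF_{\rm w}$ on $[0,1]\times\R$.

\begin{proposition}\label{prop:away}
If some field $\tilde z$ satisfies $\cF[\tilde z]<\cF_{\rm w}$, then (N1) holds. Such a field exists if $\cF_{\rm w}$ is attained at a resonant pair.
\end{proposition}

\begin{proof}
Consider a minimizing equilibrium and an interval with $L=t_2-t_1$ large. We may assume that $t_2\le T-1$ and, since $|z|\le1$, that $|Z|\le1$. Replace $z$ by $\tilde z(\cdot-t_1)$ on this interval. The oscillations of the value functions at $t_1$ and $t_2$ are bounded by Lemma~\ref{lem:parabolic}(i). The comparison principle and the minimality of $\cS[z]$ then give
\[
\cS_{t_1,t_2}[z]\le\cS_{0,L}[\tilde z]+C .
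\]
On the other hand, by the comparison principle and \eqref{eq:F},
\[
\cS_{t_1,t_2}[z]\ge L\cF_{\rm w}-C-2\int_{t_1}^{t_2}|z-Ze^{i\xi t}|\,dt .
\]
These two inequalities imply (N1).

Now let $(R,\xi)$ be resonant. There is a real $\R^2$-valued sinusoid $k\ne0$ with $\chi*k=2\nu\varrho k$ and $\varrho>1$. Take $\tilde z=e^{i\xi t}(R+\epsilon k)$. Let $w$ and $w_2$ be time-periodic solutions of
\[
-w_t-\cL w=-k\cdot e^{iy},\qquad -\partial_tw_2-\cL w_2=-\tfrac12w_y^2+\Xi,\qquad \Xi=\tfrac12\overline{\textstyle\int Mw_y^2}.
\]
They exist because the right-hand sides have zero average, and they are bounded in $W^{1,\infty}(\T)$ uniformly in $t$ and $\omega$. In the frame of speed $\xi$, the function
\[
U+\epsilon w+\epsilon^2w_2+(\bar\lambda-\epsilon^2\Xi)(L-t)
\]
solves the Hamilton--Jacobi equation for $\tilde z$ up to $O(\epsilon^3)$. Testing the equation for $w$ with $M(w-\int Mw)$ and using Duhamel's formula gives
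\[
\int\Xi\,dg=\frac1{4\nu}\,\overline{k\cdot(\chi*k)}=\frac\varrho2\,\overline{|k|^2}.
\]
By comparison, $\cF[\tilde z]=\cF(R,\xi)+\frac12\epsilon^2(1-\varrho)\overline{|k|^2}+O(\epsilon^3)$. This is smaller than $\cF(R,\xi)$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:break}]
By Propositions~\ref{prop:unstable} and~\ref{prop:away}, both (N1) and (N2) hold if every pair $(R,\xi)$ is resonant.

(a) For every $\xi$, one of the two sets lies at distance at least $2$ from $\xi$. On that set $E\ge1$ by Lemma~\ref{lem:E}. So every pair is resonant if we take $K=\max\{1,K(1)\}$.

(b) Assume first that the support of $g$ contains two points at distance larger than $8/\pi+4\delta$, for some $\delta>0$. For every $\xi$, the $\delta$-neighborhood of one of them lies in $\{|\varpi|\ge4/\pi+\delta\}$. There $E\ge\delta^2/4$ once $\nu\le\delta^2/4$. Each of the two neighborhoods contains a set of diameter at most $\nu$ and measure at least $c\nu$, with $c>0$ independent of $\nu$. For small $\nu$, Lemma~\ref{lem:resonance} shows that every pair is resonant.

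It remains to prove (N1) when the support has diameter at most $8/\pi$ and $\Delta(g)>4/\pi$. Choose $A$ such that
\[
s:=\E[\omega\mid\omega\in A]-\E[\omega\mid\omega\notin A]>4/\pi ,
\]
and let $n=g(A)$ and $\bar\omega=\int\omega\,dg$. Let $y(t)$ be the path in \eqref{eq:pendulum} with $R=1$. Let the oscillators in $A$ follow $x_1=\bar\omega t+(1-n)y$, let the others follow $x_2=\bar\omega t-ny$, and set $\tilde z=ne^{ix_1}+(1-n)e^{ix_2}$. Without noise, the mean of $\frac12\alpha^2$ minus $\frac12|\tilde z|^2$ equals
\[
\tfrac12\Var g-\tfrac12+n(1-n)\bigl(\tfrac12y'^2-sy'+1-\cos y\bigr).
\]
Hence
\[
\cF[\tilde z]\le\tfrac12\Var g-\tfrac12-c_0+\nu,\qquad c_0=\tfrac12n(1-n)(s-4/\pi)^2>0 .
\]

Let $\cF_{\rm w}$ be attained at $(R,\xi)$. If this pair is resonant, Proposition~\ref{prop:away} applies. Otherwise, fix $\epsilon\in(0,1)$ with $14\epsilon<c_0/2$, and cover the support by at most $1+3/\nu$ intervals of length $\nu$. Lemma~\ref{lem:resonance} gives
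\[
g\{E\ge\epsilon\}\le(1+3/\nu)K(\epsilon)\nu^2\le\epsilon
\]
for small $\nu$. In particular $|\varpi|\le5$ on the support, since otherwise $E\ge1$ on all of it. Then $E\le13$ there, so $\int E\,dg\le14\epsilon$. By \eqref{eq:b},
\[
\cF_{\rm w}=\tfrac12R^2-R+\tfrac12\int\varpi^2dg-\int E\,dg\ge\tfrac12\Var g-\tfrac12-14\epsilon .
\]
Thus $\cF[\tilde z]<\cF_{\rm w}$ for small $\nu$, and Proposition~\ref{prop:away} applies again.
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:parabolic} and~\ref{lem:riccati}}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:parabolic}]
The change of variable $y\mapsto y+\int_0^t\varpi$ removes $\varpi$ and preserves the bounds on the right-hand sides.

(i) The function $w=u_{yy}$ satisfies $-w_t-\frac h2w_{yy}+u_yw_y+w^2\le2$. Comparison with $\sqrt2+1/(t_*-t)$ gives $u_{yy}\le3$ for $t\le t_*-1$, and periodicity gives $|u_y|\le6\pi$. In the variables $(t/h,y/h)$, the bounded function $u_y$ solves a linear equation with diffusion coefficient $\frac12$ and with bounded drift and source. The interior gradient estimate gives $|hu_{yy}|\le C$.

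(ii) For a diffusion on $\T$ with drift bounded by $6\pi$, the transition density over unit time has a positive lower bound depending only on $h$. So there is $\delta=\delta(h)\in(0,1)$ such that
\[
\osc w(t)\le(1-\delta)\osc w(t+1)+2\sup_{t\le s\le t+1}\|f(s)\|_\infty .
\]
Iterate this inequality, choose $\lambda$ with $e^{2\lambda}(1-\delta)\le1$, and apply the interior gradient estimate on $[t,t+1]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:riccati}]
Let $\Pi$ be the orthogonal projection on $\Omega^\perp$. A suitable time-dependent multiple of $\Omega+r$ solves the equation for $f$ if and only if $r_t+A^\perp r=N_B(t,r)$, where
\[
N_B(t,r)=-\Pi\bigl(A\Omega+B(\Omega+r)\bigr)+\bigl(\langle A^*\Omega,\Omega+r\rangle+\langle\Omega,B(\Omega+r)\rangle\bigr)r .
\]
On the ball $\|r\|_\cV\le\frac12$, the map $N_B$ is Lipschitz from $\cV$ to $\cH$ with constant at most $2/(5\tau)$. Moreover
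\[
\|N_B(t,0)\|\le\|A\Omega\|+\|B\Omega\|\le\frac1{5\tau},\qquad
\|N_B(t,r)-N_{\hat B}(t,r)\|\le\tfrac32\|(B-\hat B)(\Omega+r)\| .
\]
So $r\mapsto\int_{t_*}^te^{-(t-s)A^\perp}N_B(s,r(s))\,ds$ maps the ball of radius $\frac12$ in $L^\infty(t_*,\infty;\cV\cap\Omega^\perp)$ into itself. It is a contraction with constant $\frac25$, both for the supremum norm and for each weighted seminorm $\sup_{s\le t}e^{-\lambda(t-s)}\|\cdot\|_\cV$. Its fixed point satisfies both estimates, and it represents $f$ by uniqueness for the linear equation.
\end{proof}

\end{document}
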